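\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Real solutions with a prescribed incident wave]{Real solutions to the nonlinear Helmholtz equation with a prescribed incident wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$-\Delta u-k^2u=f(x,u),\qquad x\in\R^N,\quad N\ge2,$$
where $f$ is compactly supported in $x$, superlinear, and odd for large $|u|$. For odd $f$, Ev\'equoz and Weth found an unbounded sequence of real solutions in a fixed class of standing waves. We show that this multiplicity persists when an incident wave of arbitrary size is prescribed, although the problem is then no longer symmetric. The result covers the whole subcritical range. It holds for all admissible incident waves at once, provided that one real parameter in the exterior condition avoids a set of Hausdorff dimension zero. It fails for supercritical powers.
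\end{abstract}

\maketitle

\section{Introduction}

A standing wave of the nonlinear Klein--Gordon equation
$$\partial_t^2\psi-\Delta\psi+V_0\psi=g(x,|\psi|^2)\psi$$
is a solution $\psi=e^{-i\omega t}u(x)$ with a real profile $u$. If $k^2:=\omega^2-V_0>0$, the frequency lies inside the essential spectrum, and $u$ solves a nonlinear Helmholtz equation
\begin{equation}\label{nlh}
-\Delta u-k^2u=f(x,u),\qquad x\in\R^N.
\end{equation}
Throughout, $N\ge2$, $k>0$, and $f$ vanishes for $x$ outside a bounded set. The natural behavior at infinity is then
\begin{equation}\label{asym}
u=O(r^{\frac{1-N}2}),\qquad \partial_r^2u+k^2u=o(r^{\frac{1-N}2})\qquad\text{as }r=|x|\to\infty.
\end{equation}

Ev\'equoz and Weth \cite{EW} introduced classes $\cR_R$ of functions satisfying \eqref{asym}, in which \eqref{nlh} becomes a variational problem on the ball $B_R$. Their main theorem concerns superlinear subcritical $f$ and radii $R$ outside a countable set. It gives a nontrivial solution in $\cR_R$, and an unbounded sequence of solutions if $f$ is odd. They also asked about solutions which differ from a plane wave by a function satisfying \eqref{asym}.

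Large real solutions without incident wave were later obtained by dual variational methods, see e.g.\ \cite{EW2,MSY}. Small incident waves have been treated by fixed point arguments \cite{Gu,Ma,GHSZ}. Large incident waves are allowed in \cite{CEW}, where complex outgoing solutions are found for linearly bounded nonlinearities and for defocusing ones with small support. We know of no multiplicity result for real solutions with a prescribed large incident wave.

The obstacle is that an incident wave destroys the evenness of the functional. This is the classical problem of perturbation from symmetry \cite{BB,St,Ra}, whose standard methods stop short of the critical exponent $2^*=\frac{2N}{N-2}$ (with $2^*=\infty$ for $N=2$). For the Dirichlet problem $-\Delta u=|u|^{p-2}u+h$ they give infinitely many solutions if $p<\frac{2N-2}{N-2}$ \cite{BL,Ta}. For inhomogeneous boundary data they require $p<\frac{2N}{N-1}$ \cite{BGT}. Bahri \cite{Ba} reached all $p<2^*$, but only for a residual set of $h$; see \cite{MP} for a different approach. The preprint \cite{LL} announces infinitely many solutions without symmetry under the Ambrosetti--Rabinowitz condition. We do not use it. In its usual form, that condition excludes nonlinearities which vanish on part of the domain.

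We now list our assumptions, numbered as in \cite{EW} where possible. Let $f:\R^N\times\R\to\R$ be continuous, and put
$$F(x,u)=\int_0^uf(x,s)\,ds,\qquad \widetilde F(x,u)=\tfrac12f(x,u)u-F(x,u).$$
Let $\Omega\subset\R^N$ be a bounded set of positive measure, and let $a,s_0>0$.
\begin{itemize}
\item[$(f_0)$] $f(x,\cdot)\equiv0$ for $x\notin\Omega$.
\item[$(f_1)$] $|f(x,u)|\le a(1+|u|^{p-1})$ for some $p\in(2,2^*)$.
\item[$(f_2)$] $f(x,u)/u\to0$ as $u\to0$, uniformly in $x$.
\item[$(f_3)$] $F(x,u)/u^2\to\infty$ as $|u|\to\infty$, for each $x\in\Omega$.
\item[$(f_4)$] On each half-line $\pm u\ge s_0$, the quotient $f(x,u)/u$ is nonnegative and nondecreasing in $|u|$.
\item[$(f_5)$] $|f(x,u)|^\kappa\le a(\widetilde F(x,u)+a)$ for some $\kappa>\frac{2N}{N+2}$.
\item[$(f_6)$] $f(x,-u)=-f(x,u)$ for $|u|\ge s_0$.
\end{itemize}
The hypotheses of \cite{EW} are $(f_0)$--$(f_4)$ together with $F\ge0$. Condition $(f_5)$ involves no monotonicity. It follows from $(f_1)$, with $\kappa=\frac p{p-1}$, if $0\le\mu F\le fu$ for some $\mu>2$ and all large $|u|$. It also holds for both model nonlinearities of \cite{EW},
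$$q(x)|u|^{p-2}u\qquad\text{and}\qquad q(x)u\log(1+|u|^s),\qquad 0\le q\in C_c(\R^N),\ s>0.$$

Let $S_R=\partial B_R$ and $E_R=\R^N\setminus\overline{B_R}$. A solution of $\Delta w+k^2w=0$ in $E_R$ is \emph{outgoing} if $w=O(r^{\frac{1-N}2})$ and $\partial_rw-ikw=o(r^{\frac{1-N}2})$. For $|\theta|<\frac\pi2$, let $\cR_{R,\theta}$ be the set of real $u\in H^1_{loc}(\R^N)$ such that
$$u=\Re(e^{-i\theta}w)\quad\text{in }E_R$$
for an outgoing solution $w\in C(\overline{E_R},\C)$ which is real on $S_R$. These functions satisfy \eqref{asym}. The class of \cite{EW} is $\cR_R=\cR_{R,0}$, and $\theta$ is a phase shift.

We use two spaces of real solutions of $\Delta\varphi+k^2\varphi=0$ in $\R^N$.
\begin{itemize}
\item $\cW_1$ consists of those with $|\varphi(x)|\le Ce^{C|x|}$ for some $C$. It contains all plane waves $A\sin(kx\cdot\xi+b)$, $|\xi|=1$, and all real Herglotz waves.
\item $\cW_2$ consists of those of the form $\int_{S_1}e^{ikx\cdot\xi}G(\xi)\,d\sigma(\xi)$, with $G$ entire of exponential type on $\C^N$. For $N=3$, an example is any finite sum $\sum_jA_j\frac{\sin k|x-x_j|}{|x-x_j|}$.
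\end{itemize}
Finally, a subset of $\R$ is called \emph{thin} if it is a countable union of sets, each of which can be covered by $O(|\log\eps|^{N-1})$ intervals of length $\eps$ as $\eps\to0$. Thin sets are meagre and have Hausdorff dimension zero.

\begin{theorem}\label{main}
Let $f$ satisfy $(f_0)$, $(f_1)$, $(f_3)$ and $(f_6)$, and consider radii $R$ with $\Omega\subset B_R$. In each of the following cases, \eqref{nlh} has a sequence of solutions with
$$u_n\in\varphi+\cR_{R,\theta}\qquad\text{and}\qquad\|u_n\|_{H^1(B_R)}\to\infty .$$
\begin{itemize}
\item[(i)] $(f_4)$ or $(f_5)$ holds, $\varphi=0$, and $R$, $\theta$ are arbitrary.
\item[(ii)] $(f_5)$ holds, $\theta=0$, $R$ lies outside a thin set, and $\varphi\in\cW_2$.
\item[(iii)] $(f_5)$ holds, $R$ is arbitrary, $\theta$ lies outside a thin set, and $\varphi\in\cW_1$.
\end{itemize}
The thin sets depend on $f$ and $k$, and in (iii) on $R$, but not on $\varphi$.
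\end{theorem}

The solutions belong to $W^{2,s}_{loc}(\R^N)$ for all $s<\infty$. For $N\ge2$, part (i) contains \cite[Theorem 1.1(ii)]{EW}. It dispenses with $(f_2)$, with $F\ge0$, with oddness for bounded $u$, and with the exceptional radii; the last point was announced in \cite{EW} without proof. The main statements are (ii) and (iii). They impose no restriction on $p\in(2,2^*)$, and no smallness or genericity on $\varphi$. For $p>2^*$ all three parts fail, see Proposition~\ref{super}.

It matters that the class $\cR_{R,\theta}$ is fixed in advance, so that the problem has no free parameter left. If only \eqref{asym} is required, then free waves may be added, and a short argument removes all growth conditions.

\begin{theorem}\label{soft}
Let $f$ satisfy $(f_0)$.
\begin{itemize}
\item[(i)] If $(f_2)$ holds, then for every real solution $\varphi$ of $\Delta\varphi+k^2\varphi=0$ in $\R^N$ there is a solution $u$ of \eqref{nlh} such that $u-\varphi$ satisfies \eqref{asym}.
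\item[(ii)] If $f$ is odd in $u$, then for every $M>0$ problem \eqref{nlh}, \eqref{asym} has a solution with $\sup_\Omega|u|=M$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{main} is a counting argument. We attach an index to the sublevel sets of the even part of the functional. At level $c$ it is $O(c^\alpha)$, where
$$\alpha:=N\Bigl(\frac12-\frac1p\Bigr)<1 .$$
This is the growth rate of Bahri--Lions \cite{BL} and Tanaka \cite{Ta}. If the perturbed functional has no large critical values for some value of the parameter, then the index jumps there, at a small cost in energy. This step uses the suspension idea of \cite{BB,St,Ra}. The new observation is that, at level $c$, a change of the parameter is felt by only $O((\log c)^{N-1})$ spherical harmonics, which limits the number of jumps. In spirit, this is related to eigenvalue interlacing, to spectral averaging \cite{SW} and to Struwe's monotonicity trick \cite{St2}.

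Section~\ref{s2} contains the variational setting, and Section~\ref{s3} the proof of Theorem~\ref{main}. Section~\ref{s4} deals with nonlinearities of arbitrary growth. The computations involving Hankel functions are deferred to Section~\ref{s5}.

Several questions remain open. We do not know whether the thin sets are empty; this is the analogue of the Bahri--Lions conjecture for the present problem. In particular, we do not obtain plane waves at the fixed phase $\theta=0$. We also do not know whether $(f_4)$ can replace $(f_5)$ in (ii) and (iii), or what happens for $p=2^*$.

\section{The variational framework}\label{s2}

In this section and the next, $f$ satisfies $(f_0)$, $(f_1)$, $(f_3)$, $(f_6)$ and one of $(f_4)$, $(f_5)$. Fix $\rho$ with $\Omega\subset B_\rho$, and let $X=H^1(B_\rho)$. For a function $v$ on $S_\rho$, we write $|v|_2$ for its $L^2(S_\rho)$-norm and $v^\ell$ for its component in the spherical harmonics of degree $\ell$. For $u\in X$, this notation refers to the trace. With $\mu_\ell=\ell+\frac{N-2}2$, put
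$$w_\ell(r)=r^{1-\frac N2}H^{(1)}_{\mu_\ell}(kr)=m_\ell(r)e^{i\chi_\ell(r)},$$
where $m_\ell>0$ and $\chi_\ell$ are smooth and real.

We use the following facts from \cite[Sections 2 and 6]{EW}. The outgoing solution in $E_\rho$ with trace $v\in H^{\frac12}(S_\rho,\C)$ is $\sum_\ell\frac{w_\ell(r)}{w_\ell(\rho)}v^\ell$. Its radial derivative on $S_\rho$ is computed termwise, and $|w_\ell'(\rho)/w_\ell(\rho)|\le C(1+\ell)$. The real part of this capacity operator is $K_\rho v=\sum_\ell\frac{m_\ell'(\rho)}{m_\ell(\rho)}v^\ell$, and
$$\langle u,v\rangle=\int_{B_\rho}\nabla u\cdot\nabla v\,dx-\int_{S_\rho}vK_\rho u\,d\sigma$$
is a scalar product on $X$ whose norm $\|\cdot\|$ is equivalent to the usual one.

For a bounded real sequence $\tau=(\tau_\ell)_{\ell\ge0}$ and $g\in L^2(S_\rho)$, we define
\begin{align*}
\cB_\tau(u,v)&=\langle u,v\rangle-k^2\int_{B_\rho}uv\,dx-\sum_\ell\tau_\ell\int_{S_\rho}u^\ell v^\ell\,d\sigma,\\
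\Psi_{\tau,g}(u)&=\frac12\cB_\tau(u,u)-\int_\Omega F(x,u)\,dx-\int_{S_\rho}gu\,d\sigma .
\end{align*}
We consider two families of classes $\cR_{R,\theta}$, indexed by $\nu\in\{1,2\}$ and parametrized by $t$ in a compact interval $I$.
\begin{itemize}
\item For $\nu=1$: $R=\rho$ and $\theta=t$, where $I\subset(-\frac\pi2,\frac\pi2)$ is arbitrary.
\item For $\nu=2$: $\theta=0$ and $R=t$, where $I=[\rho,\rho+d]$.
\end{itemize}
We put $\omega_\ell=(\ell!)^{-2\nu}$. The next lemma is proved in Section~\ref{s5}.

\begin{lemma}\label{family}
Let $d>0$ be small; it can be chosen locally uniformly in $\rho$. For both families there are sequences $\tau(t)$, bounded uniformly in $t\in I$, with the following properties.
\begin{itemize}
\item[(i)] For some $B\ge1$, we have $B^{-\ell-1}\omega_\ell\le\tau_\ell'(t)\le B^{\ell+1}\omega_\ell$ for all $\ell$ and $t\in I$.
\item[(ii)] For $t\in I$ and $\varphi\in\cW_\nu$ there is $g\in L^2(S_\rho)$ such that every critical point of $\Psi_{\tau(t),g}$ extends to a solution of \eqref{nlh} in $\varphi+\cR_{R,\theta}$. Here $g=0$ if $\varphi=0$, and for some $j\in\N$,
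\begin{equation}\label{data}
|g^\ell|_2^2\le j^{\ell+1}\omega_\ell\qquad\text{for all }\ell.
\end{equation}
\end{itemize}
\end{lemma}

Let $f_o(x,u)=\frac12(f(x,u)-f(x,-u))$, and define $F_o$, $\widetilde F_o$ accordingly. By $(f_6)$, the differences $f-f_o$, $F-F_o$ and $\widetilde F-\widetilde F_o$ are bounded, and $f_o$ satisfies the same assumptions as $f$. We shall compare $\Psi_{\tau,g}$ with the even functionals
$$\Phi_\tau(u)=\frac12\cB_\tau(u,u)-\int_\Omega F_o(x,u)\,dx .$$

Each of $(f_4)$ and $(f_5)$ implies $\widetilde F\ge-C$. Since $\frac d{dr}\bigl(r^{-2}F(x,ru)\bigr)=2r^{-3}\widetilde F(x,ru)$, it follows that $F(x,ru)\ge r^2F(x,u)-C(r^2-1)$ for $r\ge1$. In particular $F\ge-C(1+u^2)$. The same holds for $F_o$. We may therefore fix $b_0>0$, independent of $\tau$, such that for $u\in X$ and $r\ge1$,
\begin{equation}\label{ray}
\Phi_\tau(ru)+b_0\le r^2\bigl(\Phi_\tau(u)+b_0\bigr),\qquad
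\int_\Omega F_o(x,u)\,dx\le b_0+C\|u\|_{L^p}^p .
\end{equation}
Moreover, $(f_3)$ and Fatou's lemma give the following, both for $F$ and for $F_o$. If $\|u_n\|\to\infty$ and $u_n/\|u_n\|\rightharpoonup v$, then
\begin{equation}\label{fatou}
v=0\text{ a.e.\ in }\Omega\qquad\text{or}\qquad\|u_n\|^{-2}\int_\Omega F(x,u_n)\,dx\to\infty .
\end{equation}

\begin{lemma}\label{contract}
For $b\ge b_0$, the set $\{\Phi_\tau<-b\}$ is nonempty, and each of its compact subsets is contractible in it.
\end{lemma}

\begin{proof}
Let $X_m$ be the space of polynomials of degree at most $m$. By \eqref{fatou}, $\Phi_\tau(u)\to-\infty$ as $\|u\|\to\infty$ in $X_m$. The orthogonal projections onto $X_m$ converge to the identity uniformly on compact sets. Hence, for large $m$, a compact subset of the open set $\{\Phi_\tau<-b\}$ can be moved within this set into $X_m\setminus\{0\}$, along segments. By \eqref{ray}, we can then push it radially into a large sphere of $X_{m+1}$ on which $\Phi_\tau<-b$. Its image misses a point of that sphere, and is therefore contractible there.
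\end{proof}

\begin{lemma}\label{compact}
(i) Assume $(f_5)$, and let $\Lambda>0$. There is $C>0$ such that
$$\|u\|^\kappa\le C\bigl(1+\max\{\Phi_\tau(u),0\}\bigr)\qquad\text{whenever }\sup_\ell|\tau_\ell|\le\Lambda\text{ and }\|\Phi_\tau'(u)\|\le\Lambda .$$
(ii) Assume $(f_5)$, or assume $(f_4)$ and $g=0$. Then $\Psi=\Psi_{\tau,g}$ satisfies the Cerami condition: if $\Psi(u_n)$ is bounded and $(1+\|u_n\|)\|\Psi'(u_n)\|\to0$, then $(u_n)_n$ has a convergent subsequence.
\end{lemma}

\begin{proof}
By $(f_3)$, there is $s_1$ such that
$$\Omega'=\{x\in\Omega: F_o(x,s)\ge s^2\text{ for all }|s|\ge s_1\}$$
has positive measure. We claim that, uniformly for $\sup_\ell|\tau_\ell|\le\Lambda$,
\begin{equation}\label{uc}
\|u\|\le C\bigl(\|\cB_\tau(u,\cdot)\|_{X^*}+\|u\|_{L^1(\Omega')}\bigr).
\end{equation}
Otherwise the bracket tends to zero along a sequence of unit vectors $u_n\rightharpoonup u$, with $\tau$ depending on $n$. The limit solves $\Delta u+k^2u=0$ in $B_\rho$ and vanishes a.e.\ on $\Omega'$, so $u=0$ by analyticity. Thus $u_n\to0$ in $L^2(B_\rho)$ and in $L^2(S_\rho)$. This gives $\cB_\tau(u_n,u_n)\to1$, a contradiction.

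(i) For $x\in\Omega'$ and $|s|\ge s_1$ we have $f_o(x,s)s=2F_o+2\widetilde F_o\ge2s^2-C$. Hence $|s|\le C+|f_o(x,s)|$ on $\Omega'\times\R$. Since $L^\kappa$ embeds into $X^*$, \eqref{uc} yields $\|u\|\le C(1+\|f_o(\cdot,u)\|_{L^\kappa})$. Now $(f_5)$ and the identity $\int\widetilde F_o(x,u)\,dx=\Phi_\tau(u)-\frac12\Phi_\tau'(u)u$ give
$$\|u\|^\kappa\le C\bigl(1+\max\{\Phi_\tau(u),0\}+\|u\|\bigr).$$
The assertion follows because $\kappa>1$.

(ii) By $(f_1)$, the gradient of $\Psi$ is a compact perturbation of the identity. So it suffices to show that $(u_n)_n$ is bounded. Under $(f_5)$ this follows from (i), because $\Psi'-\Phi_\tau'$ is bounded and $\Phi_\tau(u_n)\le C(1+\|u_n\|)$.

Now assume $(f_4)$ and $g=0$, and suppose that $\|u_n\|\to\infty$. By \eqref{fatou}, $v_n=u_n/\|u_n\|$ tends to zero in $L^p(\Omega)$. Also, $\int\widetilde F(x,u_n)\,dx=\Psi(u_n)-\frac12\Psi'(u_n)u_n$ is bounded. Let $V_n=f(x,u_n)/u_n\ge0$ where $|u_n|\ge s_0$, and $V_n=0$ elsewhere.

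If $\pm u_n(x)\ge s_0$, then by $(f_4)$ the function $z\mapsto\frac12V_nz^2-F(x,z)$ attains its maximum over $\pm z\ge s_0$ at $z=u_n(x)$. Hence $V_nz^2\le2\widetilde F(x,u_n)+C(1+|z|^p)$ for all $x\in\Omega$ and $z\in\R$, and so
$$\int_\Omega V_nz^2\,dx\le C\bigl(1+\|z\|_{L^p(\Omega)}^p\bigr)\qquad\text{for }z\in X .$$
Taking $z=\lambda v_n$, and letting first $n\to\infty$ and then $\lambda\to\infty$, we get $\int V_nv_n^2\,dx\to0$. By the Cauchy--Schwarz inequality, $V_nv_n\to0$ in $X^*$. Since $f(x,u_n)-V_nu_n$ is bounded, we conclude that $\cB_\tau(v_n,\cdot)\to0$ in $X^*$. This contradicts \eqref{uc}.
\end{proof}

\section{Proof of Theorem 1.1}\label{s3}

A \emph{cycle of order} $n\ge0$ is a triple $(U,\gamma,h)$. Here $U$ is a bounded open symmetric neighborhood of $0$ in $\R^{n+m}$ for some $m\ge0$, and $\gamma:\overline U\to\R^m$, $h:\overline U\to X$ are odd and continuous. We write
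$$Z=\gamma^{-1}(0),\qquad Z_0=Z\cap\partial U .$$
For $c\ge0$, the cycle is \emph{$(\tau,c)$-admissible} if
$$\Phi_\tau\circ h\le c\ \text{ on }Z\qquad\text{and}\qquad\Phi_\tau\circ h<-b_0\ \text{ on }Z_0 .$$
Let $\ind(\tau,c)$ be the supremum of the orders of such cycles. It is nondecreasing in $c$ and in each $\tau_\ell$. The choice $U=(-1,1)$, $\gamma=\mathrm{id}$, $h=0$ shows that $\ind(\tau,c)\ge0$.

In an admissible cycle, we may always make $\Phi_\tau\circ h$ as negative as we wish on the compact set $Z_0$. Indeed, by \eqref{ray} it suffices to multiply $h$ by the even function $1+\lambda\max\{-b_0-\Phi_\tau\circ h,0\}$, with $\lambda$ large.

We first bound the index from above. Since $f$ is only continuous, we replace the Morse index estimates of \cite{BL,Ta} by thresholding, a device from the theory of nonlinear widths \cite{DKLT}.

\begin{lemma}\label{width}
For each $J\in\N$ there is an odd continuous map $P:X\to\R^{3\cdot2^{JN}}$ such that $P(u)=0$ implies $\|u\|_{L^p}\le C2^{-J}\|u\|$, with $C$ independent of $J$.
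\end{lemma}

\begin{proof}
For $y\in\R^M$ with Euclidean norm $|y|$ and an integer $m\ge0$, put
$$y_i^*=\sgn(y_i)\max\Bigl\{|y_i|-\frac{|y|}{\sqrt{m+1}},0\Bigr\},\qquad
P_m(y)=\Bigl(\sum_{i=1}^Mi^sy_i^*\Bigr)_{s=1,\dots,m}.$$
The map $P_m$ is odd and continuous, and at most $m$ of the $y_i^*$ are nonzero. By Vandermonde's determinant, $P_m(y)=0$ implies $y^*=0$, that is, $\max_i|y_i|\le|y|/\sqrt{m+1}$.

Extend the functions in $X$ to a cube by a bounded linear operator. Let $A_ju$ be obtained by averaging $u$ over the $2^{jN}$ dyadic subcubes of generation $j$, and let $d_j=A_ju-A_{j-1}u$. We identify these functions with their vectors of values. Poincar\'e's inequality gives $\|d_j\|_{L^2}\le C2^{-j}\|u\|$.

Let $P(u)$ consist of $A_Ju$ and of the vectors $P_{m_q}(d_{J+q})$, $q\ge1$, where $m_q=\lfloor2^{JN}q^{-2}\rfloor$. These are at most $3\cdot2^{JN}$ numbers. If $P(u)=0$, then $u=\sum_{q\ge1}d_{J+q}$ and $\|d_{J+q}\|_{L^\infty}\le Cq2^{qN/2}\|d_{J+q}\|_{L^2}$. Interpolating between $L^2$ and $L^\infty$, we obtain
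$$\|u\|_{L^p}\le C\sum_{q\ge1}q\,2^{q\alpha}2^{-J-q}\|u\|\le C2^{-J}\|u\|.\qedhere$$
\end{proof}

\begin{lemma}\label{upper}
For each $\tau$ there is $C>0$ with $\ind(\tau,c)\le C(1+c)^\alpha$ for all $c\ge0$.
\end{lemma}

\begin{proof}
Recall the trace inequality $|u|_2^2\le C\|u\|_{L^2}\|u\|$. If $J$ is large and $P(u)=0$, then Lemma~\ref{width} and \eqref{ray} give
$$\Phi_\tau(u)\ge\tfrac14\|u\|^2-C2^{-Jp}\|u\|^p-b_0 .$$
Hence, with $r^2=c_12^{JN/\alpha}$ and a small $c_1>0$ independent of $J$,
\begin{equation}\label{lower}
\Phi_\tau(u)\ge\tfrac18\|u\|^2-b_0\qquad\text{if }P(u)=0\text{ and }\|u\|\le r .
\end{equation}
Let $(U,\gamma,h)$ be $(\tau,c)$-admissible and of order greater than $3\cdot2^{JN}$. By the Borsuk--Ulam theorem, $(\gamma,P\circ h)$ has a zero $y$ on the boundary of $U\cap\{\|h\|<r\}$. Then $y\in Z$, and \eqref{lower} excludes $y\in\partial U$. Thus $\|h(y)\|=r$, and $c\ge\frac18r^2-b_0$. The lemma follows by taking the least large $J$ for which this inequality fails.
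\end{proof}

The next lemma converts the absence of critical points into growth of the index.

\begin{lemma}\label{susp}
Let $c,A\ge0$. Suppose that $\Psi\in C^1(X)$ satisfies the Cerami condition, has no critical value in $[c,\infty)$, and that
$$\Phi_{\tau^+}-A\le\Psi\le\Phi_{\tau^-}+A\qquad\text{on }X$$
for two bounded sequences $\tau^\pm$. Then $\ind(\tau^+,c+2A+1)\ge\ind(\tau^-,c)+1$.
\end{lemma}

\begin{proof}
Take a $(\tau^-,c)$-admissible cycle $(U,\gamma,h)$ with $\Phi_{\tau^-}\circ h<-b_0-2A$ on $Z_0$. Put
$$Y=(Z_0\times[0,1])\cup(Z\times\{1\}).$$
By Lemma~\ref{contract} and Dugundji's extension theorem, there is a continuous map $h_0:Z\times[0,1]\to X$ with $h_0(\cdot,0)=h$ and $\Phi_{\tau^-}\circ h_0<-b_0-2A$ on $Y$.

By the deformation lemma under the Cerami condition \cite{BBF}, there is a continuous map $\eta:X\to X$ which is the identity on $\{\Psi\le c+A\}$ and sends the compact image of $h_0$ into $\{\Psi\le c+A+1\}$. The map $h_1=\eta\circ h_0$ agrees with $h_0$ on $Z\times\{0\}$ and on $Y$. Therefore
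$$\Phi_{\tau^+}\circ h_1\le c+2A+1\ \text{ on }Z\times[0,1],\qquad\Phi_{\tau^+}\circ h_1<-b_0\ \text{ on }Y .$$

Since $h$ is odd, the rule $h_1(-y,-s)=-h_1(y,s)$ extends $h_1$ continuously to $Z\times[-1,1]$. We extend it further to $\overline U\times[-1,1]$ and take the odd part. Together with $U\times(-1,1)$ and the map $(y,s)\mapsto\gamma(y)$, this gives a cycle whose order is larger by one. It is $(\tau^+,c+2A+1)$-admissible because $\Phi_{\tau^+}$ is even.
\end{proof}

We also need a nonlinear interlacing inequality. Let $D_L$ be the dimension of the space of spherical harmonics of degree less than $L$. Thus $D_0=0$ and $D_L\le CL^{N-1}$.

\begin{lemma}\label{interlace}
Assume $(f_5)$, and let $\Lambda\ge2$. There is $c_0$ with the following property. If $c\ge c_0$, $L\ge0$, and $\tau,\tilde\tau$ are sequences bounded by $\Lambda$ with $\tilde\tau_\ell\ge\tau_\ell-c^{-3}$ for all $\ell\ge L$, then
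$$\ind(\tilde\tau,c+1)\ge\ind(\tau,c)-D_L .$$
\end{lemma}

\begin{proof}
By Lemma~\ref{compact}(i), there is $C_1=C_1(\Lambda)$ such that, for $c\ge1$, we have $\|\Phi_\tau'\|>2$ on the closed symmetric set
$$S=\{u:\Phi_\tau(u)\le c,\ \|u\|\ge C_1c\}.$$
A partition of unity gives an odd locally Lipschitz vector field $W$ with $\|W\|\le1$, $\Phi_\tau'(u)W(u)\le0$ on $X$, and $\Phi_\tau'(u)W(u)\le-1$ on $S$. Let $\eta$ be its flow at time $c+b_0+2$, and put $T=C_1c+c+b_0+2$. If $\Phi_\tau(u)\le c$ and $\|\eta(u)\|\ge T$, then the trajectory has stayed in $S$, so $\Phi_\tau(\eta(u))\le-b_0-2$.

We may assume that $n=\ind(\tau,c)\ge D_L$. Take a $(\tau,c)$-admissible cycle $(U,\gamma,h)$ of order $n$ with $\Phi_\tau\circ h<-b_0-1$ on $Z_0$. Put
$$h_1=\eta\circ h,\qquad U_1=U\cap\{\|h_1\|<T\},\qquad\gamma_1=\bigl(\gamma,(h_1^\ell)_{\ell<L}\bigr).$$
Then $(U_1,\gamma_1,h_1)$ is a cycle of order $n-D_L$.

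Let $y\in\overline{U_1}$ with $\gamma_1(y)=0$, and let $u=h_1(y)$. Then $\Phi_\tau(u)\le c$, and $\Phi_\tau(u)<-b_0-1$ if $y\in\partial U_1$. Moreover, for large $c$,
$$\Phi_{\tilde\tau}(u)-\Phi_\tau(u)=\frac12\sum_{\ell\ge L}(\tau_\ell-\tilde\tau_\ell)|u^\ell|_2^2\le Cc^{-3}T^2\le1 .$$
So the new cycle is $(\tilde\tau,c+1)$-admissible.
\end{proof}

We come to the main step. Consider either family in Lemma~\ref{family}, with $I=[t_-,t_+]$. For $j\in\N$, let $\cN_j$ be the set of $t\in I$ such that, for some $g$ satisfying \eqref{data}, the functional $\Psi_{\tau(t),g}$ has no critical value in $[j,\infty)$.

\begin{proposition}\label{count}
Assume $(f_5)$. As $\eps\to0$, each set $\cN_j$ can be covered by $O(|\log\eps|^{N-1})$ intervals of length $\eps$.
\end{proposition}

\begin{proof}
We may assume $B\ge j$ in Lemma~\ref{family}(i). Put
$$\delta=\frac{1-\alpha}3,\qquad c=\eps^{-1/\delta},\qquad n(t,b)=\ind(\tau(t),b).$$
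Let $L$ be the least integer with
\begin{equation}\label{tail}
(1+|I|)\sum_{\ell\ge L}B^{\ell+1}\omega_\ell\le c^{-4}.
\end{equation}
Since $\omega_\ell^{1/\ell}\to0$, we have $L=o(\log c)$. Hence $LB^{2L}=c^{o(1)}$ and $D:=D_L=O(|\log\eps|^{N-1})$. From now on $\eps$ is small. All levels $b$ below lie in $[c,3c]$, so that $b\ge\max\{j,c_0\}$ and $c^{-4}\le b^{-3}$.

\emph{Step 1: the index jumps at points of $\cN_j$.} Let $t\in\cN_j$ with $t\pm\eps\in I$. We claim that
\begin{equation}\label{jump}
n(t+\eps,b+c^{2\delta})\ge n(t-\eps,b)+1\qquad\text{for }b\in[c,2c].
\end{equation}
Take $g$ as in the definition of $\cN_j$, and put
$$\sigma_\ell=\eps B^{-\ell-1}\omega_\ell+c^{-4},\qquad\tau^\pm=\tau(t)\pm\sigma .$$
By Young's inequality,
$$\Bigl|\int_{S_\rho}gu\Bigr|\le\frac12\sum_\ell\sigma_\ell|u^\ell|_2^2+\frac12\sum_\ell\frac{|g^\ell|_2^2}{\sigma_\ell}.$$
Splitting the last sum at $\ell=L$ and using \eqref{data} and \eqref{tail}, we bound it by $LB^{2L}\eps^{-1}+1=c^{\delta+o(1)}$. Since $F-F_o$ is bounded, it follows that
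$$\Phi_{\tau^+}-A\le\Psi_{\tau(t),g}\le\Phi_{\tau^-}+A\qquad\text{with }2A+3\le c^{2\delta},$$
uniformly in $t$ and $g$. Furthermore, Lemma~\ref{family}(i) gives
$$\tau^-_\ell\ge\tau_\ell(t-\eps)-c^{-4},\qquad\tau_\ell(t+\eps)\ge\tau^+_\ell-c^{-4}\qquad\text{for all }\ell.$$
We apply Lemma~\ref{interlace} twice with $L=0$, and Lemma~\ref{susp} in between:
\begin{align*}
n(t-\eps,b)+1&\le\ind(\tau^-,b+1)+1\\
&\le\ind(\tau^+,b+2A+2)\le n(t+\eps,b+2A+3).
\end{align*}
This proves \eqref{jump}.

\emph{Step 2: the total change over $I$ is at most $D$.} By Lemma~\ref{family}(i) and \eqref{tail}, we have $\tau_\ell(t_-)\ge\tau_\ell(t_+)-c^{-4}$ for $\ell\ge L$. Lemma~\ref{interlace} therefore yields
\begin{equation}\label{return}
n(t_-,b+1)\ge n(t_+,b)-D\qquad\text{for }b\in[c,2c].
\end{equation}

\emph{Step 3: counting.} Suppose that $\cN_j$ contains $D+3$ points with mutual distances at least $2\eps$. Discard the first and the last, and apply \eqref{jump} at the other $D+1$ points in increasing order. Since $n$ is nondecreasing in both variables, this and \eqref{return} give
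$$n\bigl(t_-,b+(D+2)c^{2\delta}\bigr)\ge n(t_-,b)+1,$$
as long as both levels lie in $[c,2c]$. Iterating from $b=c$, we find
$$n(t_-,2c)\ge\frac{c^{1-2\delta}}{D+2}-1=c^{\alpha+\delta-o(1)} .$$
For small $\eps$ this contradicts Lemma~\ref{upper}. Hence $D+2$ intervals of length $4\eps$ cover $\cN_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The functionals $\Psi_{\tau,g}$ are bounded on bounded sets, and $B_\rho\subset B_R$. By Lemma~\ref{family}(ii), it thus suffices to show that the corresponding functional $\Psi_{\tau(t),g}$ has arbitrarily large critical values.

(i) Take $\nu=1$, $\rho=R$ and $\tau=\tau(\theta)$. Then $|\Psi_{\tau,0}-\Phi_\tau|\le A$ for a constant $A$. If the critical values were bounded above, Lemmas~\ref{compact} and~\ref{susp} would give $\ind(\tau,c+2A+1)\ge\ind(\tau,c)+1$ for all large $c$. This contradicts Lemma~\ref{upper}, since $\alpha<1$.

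(ii), (iii) The set $\bigcup_j\cN_j$ is thin by Proposition~\ref{count}, and it does not depend on $\varphi$. Let $t\in I$ lie outside this set, and let $\varphi\in\cW_\nu$. Then \eqref{data} holds for all large $j$, so $\Psi_{\tau(t),g}$ has a critical value in $[j,\infty)$ for all large $j$.

For (iii), we take $\nu=1$ and exhaust $(-\frac\pi2,\frac\pi2)$ by countably many intervals $I$. For (ii), we take $\nu=2$ and let $\rho$ run through the rationals with $\Omega\subset B_\rho$. The resulting intervals cover all admissible radii, except possibly the smallest one. A countable union of thin sets is thin, and the proof is complete.
\end{proof}

\section{Nonlinearities of arbitrary growth}\label{s4}

We first show that Theorem~\ref{main} does not extend to any $p>2^*$, even for $\varphi=0$.

\begin{proposition}\label{super}
Let $N\ge3$, $p>2^*$ and $f(x,u)=q(x)|u|^{p-2}u$, where $0\le q\in C^1_c(B_1)$ and $x\cdot\nabla q\le0$. If $k$ is small enough, then for all $R\in[1,2]$ and $|\theta|\le\frac\pi4$, the only locally bounded solution of \eqref{nlh} in $\cR_{R,\theta}$ is $u=0$.
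\end{proposition}

\begin{proof}
Such a solution is of class $C^2$, and smooth near $S_R$. By the definition of $\cR_{R,\theta}$, its components on $S_R$ satisfy $R\,\partial_ru^\ell=\lambda_\ell u^\ell$, where
$$\lambda_\ell=\frac{\Re(e^{-i\theta}z_\ell)}{\cos\theta},\qquad
z_\ell=\frac{Rw_\ell'(R)}{w_\ell(R)}=-(\ell+N-2)+kR\,\frac{H^{(1)}_{\mu_\ell-1}(kR)}{H^{(1)}_{\mu_\ell}(kR)} .$$
By Nicholson's formula \cite[\S13.73]{Wa}, $|H^{(1)}_\mu|$ is an increasing function of $|\mu|$. Since $\mu_\ell\ge\frac12$, we get $\lambda_\ell=-(\ell+N-2)+O(k)$, uniformly in $\ell$, $R$ and $\theta$. For small $k$, testing the equation with $u$ therefore gives
$$\int_{B_R}q|u|^p\,dx=\int_{B_R}(|\nabla u|^2-k^2u^2)\,dx-\frac1R\sum_\ell\lambda_\ell|u^\ell|_2^2\ge c\|u\|_{H^1(B_R)}^2,$$
with $c>0$ independent of $k$. On the other hand, Pohozaev's identity and $x\cdot\nabla q\le0$ yield
\begin{multline*}
\Bigl(\frac{N-2}2-\frac Np\Bigr)\int_{B_R}q|u|^p\,dx\le k^2\int_{B_R}u^2\,dx\\
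-\frac1{2R}\sum_\ell\bigl(\lambda_\ell^2+(N-2)\lambda_\ell-\ell(\ell+N-2)+k^2R^2\bigr)|u^\ell|_2^2 .
\end{multline*}
The coefficients in the sum are $O(k(1+\ell))$. By the trace theorem, the right-hand side is at most $Ck\|u\|_{H^1(B_R)}^2$. For small $k$ we conclude that $u=0$ in $B_R$, and hence in $\R^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{soft}]
Let $\Gamma$ be the real part of the outgoing fundamental solution of $-\Delta-k^2$. For $u\in C(\overline\Omega)$, put $Tu=\Gamma*f(\cdot,u)$. This function lies in $W^{2,s}_{loc}(\R^N)$ for all $s<\infty$ and satisfies \eqref{asym}, and $T$ is continuous and compact on $C(\overline\Omega)$. If $u=\phi+Tu$ on $\overline\Omega$, where $\Delta\phi+k^2\phi=0$ in $\R^N$, then $\phi+Tu$ solves \eqref{nlh}.

(i) By $(f_2)$, there is $\delta>0$ such that $\|Tu\|_\infty\le\delta/2$ whenever $\|u\|_\infty\le\delta$. The Fourier--Bessel series of $\varphi$, see \eqref{fb}, converges locally uniformly, and its partial sums $\varphi_L$ satisfy \eqref{asym}. Choose $L$ with $|\varphi-\varphi_L|\le\delta/2$ on $\overline\Omega$. Schauder's theorem then gives a solution of $u=\varphi-\varphi_L+Tu$.

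(ii) Let $\phi=|x|^{1-\frac N2}J_{\mu_0}(k|x|)$. Let $\Pi$ be a bounded projection of $C(\overline\Omega)$ with kernel $\R\phi$. The map $u\mapsto\Pi(u-Tu)$ is an odd compact perturbation of the identity, with values in a closed hyperplane. By the Borsuk--Ulam theorem for such maps, it has a zero with $\|u\|_\infty=M$. Then $u=t\phi+Tu$ for some $t\in\R$, and the right-hand side satisfies \eqref{asym}.
\end{proof}

\section{Properties of the shifted capacity operator}\label{s5}

It remains to prove Lemma~\ref{family}. The Wronskian relation \cite[\S3.63]{Wa} gives
$$\chi_\ell'(r)=\frac2{\pi r|H^{(1)}_{\mu_\ell}(kr)|^2}>0 .$$
We also use the classical asymptotics for large order,
$$J_\mu(s)\sim\frac{(s/2)^\mu}{\Gamma(\mu+1)},\qquad|H^{(1)}_\mu(s)|\sim\frac{\Gamma(\mu)}\pi\Bigl(\frac2s\Bigr)^\mu,\qquad J_\mu(\mu)\sim c\,\mu^{-1/3},$$
with $c>0$; see \cite[Chapter VIII]{Wa}. The first two hold locally uniformly in $s>0$. Let $\phi_\ell(r)=r^{1-\frac N2}J_{\mu_\ell}(kr)$. Using also $sJ_\mu'=\mu J_\mu-sJ_{\mu+1}$, we obtain, locally uniformly in $r>0$,
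\begin{equation}\label{bessel}
C^{-\ell-1}\le(\ell!)^2\chi_\ell'(r)\le C^{\ell+1},\qquad
|\phi_\ell(r)|+|\phi_\ell'(r)|\le\frac{C^{\ell+1}}{\ell!}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{family}]
For the pair $(R,\theta)$ corresponding to $t$, put
$$\beta_\ell=\theta+\chi_\ell(R)-\chi_\ell(\rho),\qquad\tau_\ell(t)=\chi_\ell'(\rho)\tan\beta_\ell .$$
For $\nu=1$ we have $\beta_\ell=t$. For $\nu=2$, \eqref{bessel} allows us to choose $d$, locally uniformly in $\rho$, so that $0\le\beta_\ell\le\frac\pi4$ for all $\ell$. In both cases $\cos\beta_\ell$ is bounded away from zero, and $\tau(t)$ is uniformly bounded.

(i) The quantity $\tau_\ell'(t)\cos^2\beta_\ell$ equals $\chi_\ell'(\rho)$ for $\nu=1$, and $\chi_\ell'(\rho)\chi_\ell'(t)$ for $\nu=2$. So the claim follows from \eqref{bessel}.

(ii) Define the shifted operator $Kv=K_\rho v+\sum_\ell\tau_\ell(t)v^\ell$, and let $g=\partial_r\varphi-K\varphi$ on $S_\rho$. A critical point $u$ of $\Psi_{\tau(t),g}$ is a weak solution of \eqref{nlh} in $B_\rho$, and $v=u-\varphi$ satisfies $\partial_rv=Kv$ on $S_\rho$. Consider the outgoing solution
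$$w=e^{i\theta}\sum_\ell\frac{e^{-i\beta_\ell}}{\cos\beta_\ell}\,\frac{w_\ell(r)}{w_\ell(\rho)}\,v^\ell\qquad\text{in }E_\rho .$$
It is real on $S_R$ by the choice of $\beta_\ell$. On $S_\rho$, the function $\Re(e^{-i\theta}w)$ has trace $v$ and radial derivative
$$\sum_\ell\Re\Bigl[(1-i\tan\beta_\ell)\Bigl(\frac{m_\ell'(\rho)}{m_\ell(\rho)}+i\chi_\ell'(\rho)\Bigr)\Bigr]v^\ell=Kv .$$
Setting $u=\varphi+\Re(e^{-i\theta}w)$ in $E_\rho$, we thus obtain a weak solution of \eqref{nlh} in $\R^N$. By $(f_1)$ and elliptic regularity, it belongs to $W^{2,s}_{loc}$ for all $s<\infty$. Moreover, $w$ is continuous on $\overline{E_R}$. This is clear if $R>\rho$, and for $R=\rho$ it holds because the trace $v/\cos\theta$ is of class $C^1$. Hence $u\in\varphi+\cR_{R,\theta}$.

To prove \eqref{data}, expand
\begin{equation}\label{fb}
\varphi(r\xi)=\sum_\ell\phi_\ell(r)Y_\ell(\xi),\qquad\xi\in S_1,
\end{equation}
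with spherical harmonics $Y_\ell$ of degree $\ell$. The operator $K$ multiplies the $\ell$-th component by a factor $O(1+\ell)$. In view of \eqref{bessel}, it is therefore enough to show that
\begin{equation}\label{coef}
\|Y_\ell\|_{L^2(S_1)}\le C^{\ell+1}(\ell!)^{1-\nu}.
\end{equation}

For $\varphi\in\cW_1$, orthogonality gives $|\phi_\ell(r)|\,\|Y_\ell\|_{L^2(S_1)}\le Ce^{Cr}$. For large $\ell$ we take $r=\mu_\ell/k$, and \eqref{coef} follows from the asymptotics of $J_\mu(\mu)$.

For $\varphi\in\cW_2$, the Funk--Hecke formula shows that $Y_\ell$ is a fixed multiple of $i^\ell G^\ell$, where $G^\ell$ is the component of degree $\ell$ of $G|_{S_1}$. By Cauchy's estimates, the homogeneous Taylor term of $G$ of degree $m$ is bounded on $S_1$ by $C^{m+1}/m!$. Only the terms with $m\ge\ell$ contribute to $G^\ell$, and summing them gives \eqref{coef}.
\end{proof}

\end{document}
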